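\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\grh}{\mathfrak h}
\newcommand{\ul}{\underline{\lambda}}
\newcommand{\um}{\underline{\mu}}
\newcommand{\git}{/\!\!/}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Hall polynomials at $q=1$ via quotients of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

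\begin{abstract}
The Hall polynomial $g^\nu_{\lambda\mu}(q)$ counts the submodules of type
$\lambda$ and cotype $\mu$ in a finite $\FF_q[[\varpi]]$-module of type $\nu$.
Its highest coefficient is a Littlewood--Richardson number, by work of Hall,
Green and Klein (cf.\ \cite{M2}). Maley proved that its expansion in powers of
$q-1$ has non-negative coefficients (cf.\ \cite{Mal}). Parkinson and Schwer
extended this to the spherical Hecke algebra of any split reductive group $G$
(cf.\ \cite{P}, \cite{Sch}). The constant term of the expansion is easy to
describe, but it is usually zero.

We determine the first non-zero term. For $GL_n$ the order of vanishing at $q=1$
is $n-b$, where $b$ is the largest number of Littlewood--Richardson triples into
which $(\lambda,\mu,\nu)$ can be split. The coefficient is a sum of products of
Euler characteristics of moduli spaces of stable triples of flags. For arbitrary
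$G$ we prove the corresponding divisibility and compute the corresponding
coefficient. This gives the exact order once the coweights are multiplied by an
explicit constant. Outside type $A$ we do not determine the order without this
multiplication. In particular, we do not settle the saturation conjecture of
Kapovich and Millson in type $E$.
\end{abstract}

\maketitle

\section{Basic facts about Hall polynomials}

\subsection{Notation}
Fix a split connected reductive group $G$, a split maximal torus $T$ and a Borel
subgroup $B\supset T$. Write $W$ for the Weyl group, $R$ for the set of
{\it coroots}, and $Q$ for the lattice spanned by $R$. The root corresponding to
$\alpha\in R$ is $\alpha^\vee$, and $\rho$ is the half-sum of the positive roots.
Coweights of $G$ are weights of the complex dual group $G^\vee$. For dominant
$\lambda$ we write $V_G(\lambda)$ for the simple $G^\vee$-module of highest
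weight $\lambda$, and $\lambda^*$ for the highest weight of its dual.

By a {\it Levi subgroup} we mean the centralizer $M$ in $G$ of a subtorus of $T$.
There are finitely many of them. We write $r(M)$ for the semisimple rank of $M$,
$W_M$ for its Weyl group, and $W_{M,\nu}$ for the stabilizer in $W_M$ of a
coweight $\nu$. Dominance for $M$ refers to $B\cap M$.

Let $k_G$ be the least common multiple of the coefficients of the highest roots of
the simple factors of $G^\vee$. It equals $1$ in type $A$, $2$ in the other
classical types, and $6,12,6,12,60$ in types $G_2,F_4,E_6,E_7,E_8$. Thus $k_M$
divides $k_G$ for every Levi subgroup $M$.

The Euler characteristic of a complex constructible set $U$ is denoted by $e(U)$.

\subsection{Definition}
A {\it datum} for $G$ is a tuple $\ul=(\lambda_1,\dots,\lambda_k;\nu)$ of dominant
coweights such that
$$\lambda_1+\dots+\lambda_k-\nu\in Q.$$
Let $\Gr_G$ be the affine Grassmannian over $\FF_p$, so that
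$\Gr_G(\FF_q)=G(\FF_q((\varpi)))/G(\FF_q[[\varpi]])$. The relative position
$\inv_G(L,L')$ of two of its points is a dominant coweight. The convolution fiber
$$Y_G(\ul)=\{(L_0,\dots,L_k)\mid L_0=1,\ L_k=\varpi^\nu,\
\inv_G(L_{i-1},L_i)=\lambda_i\}$$
is a quasi-projective variety with an action of $T$. We put
$$m_G(\ul;q)=|Y_G(\ul)(\FF_q)|.$$
For $k=2$ these are the structure constants of the spherical Hecke algebra. If
$G=GL_n$ and $\ul=(\lambda,\mu;\nu)$ consists of partitions, then
$m_G(\ul;q)=g^\nu_{\lambda\mu}(q)$ (cf.\ \cite{M2}, Chapter V).

\subsection{Macdonald's formula}
For dominant $\lambda$ the Hall--Littlewood polynomial is
\begin{equation}\label{HL}
P_\lambda=\sum_{\mu\in W\lambda}e^\mu
\prod_{\alpha\in R,\ \langle\mu,\alpha^\vee\rangle>0}
\frac{1-te^{-\alpha}}{1-e^{-\alpha}}.
\end{equation}
Put $W_\nu(t)=\sum_{w\in W_{G,\nu}}t^{\ell(w)}$. Let $\CT$ denote the coefficient
of $e^0$, taken after expansion in powers of $t$. The next statement combines the
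computation of the Satake transform with the orthogonality relations for the
$P_\lambda$.

\begin{thm}[cf.\ \cite{M1}, \cite{M3}]\label{macdonald}
The function $m_G(\ul;q)$ is a polynomial in $q$ with integer coefficients. It
equals $q^{\langle\sum\lambda_i-\nu,\rho\rangle}f_G(\ul;q^{-1})$, where
$$f_G(\ul;t)=\frac{W_\nu(t)}{|W|}\,
\CT\Bigl(P_{\lambda_1}\cdots P_{\lambda_k}P_{\nu^*}
\prod_{\alpha\in R}\frac{1-e^\alpha}{1-te^\alpha}\Bigr).$$
\end{thm}

At $t=0$ one gets the multiplicity of $V_G(\nu)$ in $\bigotimes V_G(\lambda_i)$.
At $t=1$ the $P_\lambda$ become orbit sums, so $m_G(\ul;1)$ is the number of ways
to write $\nu=\sum\mu_i$ with $\mu_i\in W\lambda_i$. The gallery formulas of
\cite{GL} and \cite{Sch} express $m_G(\ul;q)$ as a positive sum in which each fold
contributes a factor $q-1$. They do not say how few folds a contributing gallery
can have, and we know of no earlier formula for the order of vanishing at $q=1$.

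\section{Basic facts about quotients}

In this section $H$ is a connected reductive group over $\CC$, $X$ is a smooth
connected projective $H$-variety, and $\D$ is an ample equivariant line bundle.

\subsection{Removing the unstable locus}\label{strata}
The complement of $X^{ss}$ is the union of the Kempf--Ness strata (cf.\
\cite{Ki}). A stratum $S$ is smooth. It comes with a one-parameter subgroup
$\beta$ of $H$ and a subvariety $Z\subset S$ fixed by $\beta$. We choose the sign
of $\beta$ so that it acts on $\D|_Z$ with positive weight.

For $z\in Z$ the action map $\grh\to T_zX$ is injective on the positive weight
spaces of $\beta$, and there is an exact sequence
\begin{equation}\label{normal}
0\to\grh_{>0}\to(T_zX)_{>0}\to N_z\to0,
\end{equation}
where $N$ is the normal bundle of $S$. Let $\eta\geq0$ be the weight of $\beta$ on
$\det N|_Z$.

\begin{thm}[cf.\ \cite{Te}, and \cite{HL} for complexes]\label{quantization}
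Let $K$ be a bounded complex of equivariant vector bundles on $X$. Assume that, for
every stratum, all weights of $\beta$ in the cohomology sheaves of $K|_Z$ are
greater than $-\eta$. Then
$$R\Gamma(X,K)^H\simeq R\Gamma(X^{ss},K)^H.$$
\end{thm}

\subsection{The stable case}
Assume now that $X^{ss}$ is non-empty and that all its points have finite
stabilizers. Then $\M=[X^{ss}/H]$ is a smooth proper Deligne--Mumford stack with
projective coarse space $X\git H$.

\begin{thm}[cf.\ \cite{Ki}]\label{kirwan}
The map $H^*_H(X,\QQ)\to H^*(X\git H,\QQ)$ is surjective.
\end{thm}

The inertia stack of $\M$ parametrizes pairs $(x,s)$ with
$s\in\operatorname{Aut}(x)$. Let $F$ run over its connected components, and let
$N_F$ be the normal bundle of $F\to\M$. For a bundle $\mathcal V$ on $F$ put
$\ch_s(\mathcal V)=\sum_\zeta\zeta\ch(\mathcal V_\zeta)$, where the
$\mathcal V_\zeta$ are the eigenbundles of $s$.

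\begin{thm}\label{RR}
\begin{enumerate}
\item {\rm (cf.\ \cite{Ka}, \cite{To})} For every vector bundle $\mathcal V$ on $\M$,
$$\chi(\M,\mathcal V)=\sum_F\int_F
\frac{\ch_s(\mathcal V|_F)\operatorname{Td}(T_F)}
{\ch_s\bigl(\sum_j(-1)^j\Lambda^jN_F^*\bigr)}.$$
\item {\rm (cf.\ \cite{Sa})} One has $\int_Fc_{\rm top}(T_F)=\sum_a e(F_a)/a$. Here
$F_a$ is the set of points of the coarse space of $F$ whose automorphism group has
order $a$.
\end{enumerate}
\end{thm}

\section{The lowest term of $m_G(\ul;q)$}

Our results are Theorems \ref{main} and \ref{stable}. We prove the second in
Sect.~\ref{proofstable} and deduce the first from it in Sect.~\ref{proofmain}.

\subsection{The quotient attached to a datum}
Let $X_\lambda$ be the closed $G^\vee$-orbit in the space of lines of
$V_G(\lambda)^*$, so that $H^0(X_\lambda,\calO(1))=V_G(\lambda)$. Given a datum
$\ul$, put
$$X_G(\ul)=X_{\lambda_1}\times\dots\times X_{\lambda_k}\times X_{\nu^*},\qquad
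\D=\calO(1)\boxtimes\dots\boxtimes\calO(1).$$
Since $\sum\lambda_i-\nu\in Q$, the ample bundle $\D$ is equivariant for the
adjoint group $H_G$ of $G^\vee$. Semistable points exist if and only if
$V_G(N\nu)$ occurs in $\bigotimes V_G(N\lambda_i)$ for some $N\geq1$. In this case
we call $\ul$ {\it solvable}.

A solvable datum is {\it stable} if every semistable point has finite stabilizer in
$H_G$. For a stable datum we let
$$U_G(\ul)\subset X_G(\ul)\git H_G$$
be the set of orbits of those $x$ whose stabilizer acts trivially on the fiber
$\D_x$.

\subsection{Reductions to Levi subgroups}
A {\it reduction} of $\ul$ is a pair $(M,\um)$, where $M$ is a Levi subgroup and
$\um=(\mu_1,\dots,\mu_k;\nu)$ is a solvable datum for $M$ with
$\mu_i\in W\lambda_i$. The case $M=G$ is allowed.

If $\ul$ is solvable, its {\it depth} $d(\ul)$ is the least value of $r(M)$ over
all reductions. A reduction with $r(M)=d(\ul)$ is called {\it minimal}.

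\begin{thm}\label{main}
Let $\ul$ be a solvable datum of depth $d$.
\begin{enumerate}
\item For every minimal reduction $(M,\um)$ the datum $\um$ is stable.
\item In $\ZZ[q]$ one has
$$m_G(\ul;q)\equiv c(\ul)\,(q-1)^d\pmod{(q-1)^{d+1}},$$
where
$$c(\ul)=\sum_{(M,\um)\ {\rm minimal}}|W_{M,\nu}|\cdot e\bigl(U_M(\um)\bigr).$$
\item Let $N$ be a positive multiple of $k_G$. Then $m_G(N\ul;q)$ vanishes at
$q=1$ to order exactly $d$, and
$$c(N\ul)=\sum_{(M,\um)\ {\rm minimal}}|W_{M,\nu}|\cdot
e\bigl(X_M(\um)\git H_M\bigr).$$
Every term of this sum is positive and independent of $N$.
\end{enumerate}
\end{thm}

If $\ul$ is not solvable, then $m_G(\ul;q)=0$. This is known (cf.\ \cite{KLM}),
and it also follows from Proposition \ref{forms} below.

In type $A$ one can take $N=1$ in the third part. Let $\lambda,\mu,\nu$ be
partitions, each written with $n$ parts, zeros allowed. A {\it splitting into $b$
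blocks} consists of the following:
\begin{enumerate}
\item[(a)] an unordered partition of $\{1,\dots,n\}$ into non-empty sets
$I_1,\dots,I_b$;
\item[(b)] for each $j$, partitions $\lambda^j,\mu^j$ with $|I_j|$ parts, such
that $\lambda=\bigcup\lambda^j$ and $\mu=\bigcup\mu^j$ as multisets.
\end{enumerate}
Put $\nu^j=(\nu_i)_{i\in I_j}$. We require that all the Littlewood--Richardson
numbers $c^{\nu^j}_{\lambda^j\mu^j}$ be non-zero. By the saturation theorem of
\cite{KT}, splittings are the same thing as reductions for $GL_n$, and a splitting
into $b$ blocks has $r(M)=n-b$.

\begin{cor}\label{hall}
Assume that $c^\nu_{\lambda\mu}\neq0$, and let $b$ be the largest number of blocks
in a splitting. Then $g^\nu_{\lambda\mu}(q)$ vanishes at $q=1$ to order exactly
$n-b$, and
$$\frac{g^\nu_{\lambda\mu}(q)}{(q-1)^{n-b}}\Big|_{q=1}
=\sum\ \prod_{j=1}^b a(\nu^j)\,e\bigl(\M(\lambda^j,\mu^j;\nu^j)\bigr).$$
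The sum is over the splittings into $b$ blocks. The number $a(\nu^j)$ is the
product of the factorials of the multiplicities of the parts of $\nu^j$, and
$\M(\lambda^j,\mu^j;\nu^j)$ is the quotient attached to the $j$-th block.
\end{cor}

For example, take $n=3$ and $\lambda=\mu=(6,3,0)$. For $\nu=(10,8,0)$ there is no
splitting into three blocks and exactly one into two. Both of its quotients are
points, in agreement with $g^\nu_{\lambda\mu}=q(q-1)$. For $\nu=(10,7,1)$ no part
of $\nu$ is divisible by $3$, so $b=1$. The quotient is $\PP^1$, in agreement with
$g^\nu_{\lambda\mu}=2q(q-1)^2$.

\subsection{Refinement for stable data}
For stable data we can also control the higher terms. Let us say that two stable
data lie in the same {\it chamber} if they define the same product of flag varieties
and the same semistable locus.

\begin{thm}\label{stable}
Let $\ul$ be stable and let $r=r(G)$. Then there is a finite expansion
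$$f_G(\ul;t)=W_\nu(t)\sum_{j\geq0}a_j(\ul)\,(1-t)^{r+j}$$
with the following properties.
\begin{enumerate}
\item $a_0(\ul)=e(U_G(\ul))$.
\item On each chamber, $a_j$ is a quasi-polynomial in $\ul$ of degree at most $j$.
\end{enumerate}
\end{thm}

\noindent{\it Remark.}
The non-vanishing of $m_G(k_G\ul;q)$ for solvable triples, which is contained in
Theorem \ref{main}(3), is due to Kapovich, Leeb and Millson \cite{KLM}. Kapovich
and Millson conjectured in \cite{KM} that no multiplication is needed when $G$ is
simply laced; for type $D$ see \cite{O}. Theorem \ref{main}(2) shows that
$m_G(\ul;q)\neq0$ whenever $c(\ul)\neq0$. It does not give the order of vanishing
when $c(\ul)=0$.

\section{Proof of Theorem \ref{stable}}\label{proofstable}

\subsection{Notation}
We write $X=X_G(\ul)$ and $H=H_G$. The action map gives a complex
$\mathbb L=[\Omega^1_X\to\grh^*\otimes\calO_X]$ in degrees $0$ and $1$. Its $p$-th
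derived exterior power is the Koszul complex
$$K^p=[\Omega^p_X\to\Omega^{p-1}_X\otimes\grh^*\to\dots\to
\calO_X\otimes\Sym^p\grh^*],$$
in degrees $0,\dots,p$.

\subsection{Hall polynomials and differential forms}
Two known ideas go into the next proposition. The first is that Hall--Littlewood
functions are Euler characteristics of twisted differential forms on flag varieties
(cf.\ \cite{FGT}). The second is that Theorem \ref{quantization} applies to
equivariant differential forms (cf.\ \cite{Te}). We check both in the form that we
need.

\begin{prop}\label{forms}
If $\ul$ is not solvable, then $f_G(\ul;t)=0$. If $\ul$ is stable and
$\M=[X^{ss}/H]$, then
$$f_G(\ul;t)=W_\nu(t)(1-t)^{r}\sum_p(-t)^p\,\chi(\M,\D\otimes\Omega^p_\M).$$
\end{prop}

\begin{proof}
The torus fixed points of $X_\lambda$ are indexed by $\mu\in W\lambda$. At the
point $\mu$ the fiber of $\calO(1)$ has weight $\mu$. The cotangent space has the
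weights $-\alpha$ with $\langle\mu,\alpha^\vee\rangle>0$. Comparing the
Atiyah--Bott formula with \eqref{HL}, we get an equality of virtual characters
$$P_\lambda=\sum_p(-t)^p\chi(X_\lambda,\Omega^p(1)).$$
We also have
$$\sum_jt^j\Sym^j\grh^*=(1-t)^{-r}\prod_{\alpha\in R}(1-te^\alpha)^{-1}.$$
By Weyl's integration formula, the multiplicity of the trivial representation in a
virtual character $\varphi$ is
$|W|^{-1}\CT(\varphi\prod_{\alpha\in R}(1-e^\alpha))$. Hence Theorem
\ref{macdonald} can be rewritten as
\begin{equation}\label{stack}
f_G(\ul;t)=W_\nu(t)(1-t)^r\sum_p(-t)^p\,
\chi\bigl(R\Gamma(X,\D\otimes K^p)^H\bigr).
\end{equation}

We claim that $\D\otimes K^p$ satisfies the assumption of Theorem
\ref{quantization}. Fix a stratum and a point $z\in Z$, as in Sect.~\ref{strata}.
The fiber $\mathbb L_z$ is the $\beta$-equivariant direct sum of a contractible
complex and its cohomology spaces $A^0,A^1$. So the cohomology of $K^p_z$ is
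$$\bigoplus_j\Lambda^{p-j}A^0\otimes\Sym^jA^1.$$
By the dual of \eqref{normal}, the space $A^1$ has no negative weights, and the
negative weight part of $A^0$ is $N_z^*$. Thus every weight in the cohomology of
$K^p_z$ is at least $-\eta$.

Since $\D_z$ has positive weight, the summands of $(\D\otimes K^p)|_Z$ of weight
at most $-\eta$ are exact on every fiber. They are bounded complexes of vector
bundles, so they are exact. This proves the claim.

We may therefore replace $X$ by $X^{ss}$ in \eqref{stack}. If $X^{ss}$ is empty, we
get zero. If $\ul$ is stable, then $\Omega^1_X\to\grh^*\otimes\calO_X$ is
surjective on $X^{ss}$, and its kernel is the pull-back of $\Omega^1_\M$. Hence
$K^p|_{X^{ss}}$ resolves the pull-back of $\Omega^p_\M$, and the formula follows.
\end{proof}

\subsection{Expansion at $t=1$}
Let $\ul$ be stable. By Proposition \ref{forms}, the expansion in Theorem
\ref{stable} exists, and
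$$\sum_ja_j(\ul)(1-t)^j=\sum_p(-t)^p\chi(\M,\D\otimes\Omega^p_\M).$$
We evaluate the right hand side by Theorem \ref{RR}(1).

Fix a component $F$ of the inertia stack, and let $\zeta_F$ be the root of unity
by which $s$ acts on $\D|_F$. Let $x_i$ be the Chern roots of $T_F$. Let $y_l$ be
the Chern roots of the eigenbundles of $N_F^*$, and $\xi_l\neq1$ the corresponding
eigenvalues. The contribution of $F$ is
$$\zeta_F\int_Fe^{c_1(\D)}\prod_i\frac{x_i(1-te^{-x_i})}{1-e^{-x_i}}
\prod_l\frac{1-t\xi_le^{y_l}}{1-\xi_le^{y_l}}.$$
With $u=1-t$ it becomes
\begin{equation}\label{sector}
\zeta_F\int_Fe^{c_1(\D)}\prod_i\Bigl(x_i+u\,\frac{x_i}{e^{x_i}-1}\Bigr)
\prod_l\Bigl(1+u\,\frac{\xi_le^{y_l}}{1-\xi_le^{y_l}}\Bigr).
\end{equation}

The coefficient of $u^j$ in the two products has no terms of degree less than
$\dim F-j$ in the Chern roots. Hence its integral against $e^{c_1(\D)}$ is a
polynomial of degree at most $j$ in $c_1(\D)$. Within a chamber the stack $\M$ is
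fixed, $c_1(\D)$ is linear in $\ul$, and $\zeta_F$ is a character of finite order
evaluated at $\ul$. This proves Theorem \ref{stable}(2).

Setting $u=0$ in \eqref{sector} gives
$$a_0(\ul)=\sum_F\zeta_F\int_Fc_{\rm top}(T_F).$$
Let $x$ be a point of $X\git H$, let $\Gamma$ be its stabilizer, and let $\psi$ be
the character of $\Gamma$ on $\D_x$. The points of the inertia stack above $x$ are
the conjugacy classes $[s]$ in $\Gamma$. The automorphism group of such a point is
the centralizer $Z_\Gamma(s)$. By Theorem \ref{RR}(2), the number $a_0(\ul)$ is
the integral over $X\git H$, with respect to the Euler characteristic, of the
constructible function
$$x\longmapsto\sum_{[s]}\frac{\psi(s)}{|Z_\Gamma(s)|}
=\frac1{|\Gamma|}\sum_{s\in\Gamma}\psi(s).$$
This function is $1$ on $U_G(\ul)$ and $0$ elsewhere, which proves Theorem
\ref{stable}(1).\qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

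\subsection{Minimal reductions are stable}
The coroot lattice of a Levi subgroup $M$ is the intersection of its rational span
with $Q$. Moreover, $\sum\mu_i-\nu\in Q$ whenever $\mu_i\in W\lambda_i$. So the
lattice condition in the definition of a reduction is automatic:
\begin{enumerate}
\item[$(*)$] If the $\mu_i\in W\lambda_i$ are $M$-dominant, and $V_M(N\nu)$ occurs
in $\bigotimes V_M(N\mu_i)$ for some $N\geq1$, then $(M,\um)$ is a reduction.
\end{enumerate}
In particular, multiplication by $N$ identifies the reductions of $\ul$ with those
of $N\ul$, and $d(N\ul)=d(\ul)$.

Let $(M,\um)$ be a reduction which is not stable. Then there is a semistable point
$x\in X_M(\um)$ whose orbit is closed in the semistable locus and whose stabilizer
is infinite. This stabilizer is reductive, so it contains a non-trivial
one-parameter subgroup $\gamma$. After conjugation, $\gamma$ lies in the standard
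maximal torus. Its centralizer in $M^\vee$ is then the dual group $L^\vee$ of a
Levi subgroup $L\subsetneq M$.

The connected component of $X_M(\um)^\gamma$ containing $x$ is a product of closed
$L^\vee$-orbits. They pass through torus fixed points indexed by some
$\mu_i'\in W_M\mu_i$ and $-\nu'\in-W_M\nu$. Conjugating by $W_M$, we may assume
that $\nu'=\nu$. We may also take the $\mu'_i$ to be $L$-dominant.

Since $x$ is semistable, some invariant section of a power $\D^N$ is non-zero at
$x$. Its restriction to the component is a non-zero $L^\vee$-invariant in
$$V_L(N\mu'_1)\otimes\dots\otimes V_L(N\mu'_k)\otimes V_L(N\nu)^*.$$
By $(*)$ we obtain a reduction to $L$, and $r(L)<r(M)$. This proves Theorem
\ref{main}(1).

\subsection{Decomposition of the convolution fiber}
Write $Y=Y_G(\ul)$. We use the standard fact that, for a subtorus $S\subset T$,
the geometric points of $\Gr_G$ fixed by $S$ are those of $\Gr_{Z_G(S)}$.

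For a Levi subgroup $M$ let $S_M$ be its maximal central torus, and put
$Y^M=Y^{S_M}$. For two points of $\Gr_M$, the coweight $\inv_G$ is the dominant
$W$-conjugate of $\inv_M$. Hence
\begin{equation}\label{fixed}
|Y^M(\FF_q)|=\sum_{\um}m_M(\um;q),
\end{equation}
where $\um=(\mu_1,\dots,\mu_k;\nu)$ runs over the data for $M$ with
$\mu_i\in W\lambda_i$. By Proposition \ref{forms}, applied to $M$, only reductions
contribute.

For a geometric point $y$ of $Y$, let $S_y$ be the largest subtorus of $T$ fixing
$y$, and let $M_y=Z_G(S_y)$. Then $y\in Y^{M_y}$, and hence $S_y=S_{M_y}$. It
follows that $y\in Y^M$ if and only if $M_y\subset M$. Let $Y^M_\circ$ be the
locally closed subset where $M_y=M$. We have
\begin{equation}\label{pieces}
Y^M=\bigsqcup_{L\subset M}Y^L_\circ,\qquad Y=Y^G.
\end{equation}

\begin{lem}\label{divisible}
The number $b_M(q)=|Y^M_\circ(\FF_q)|$ is a polynomial in $q$ with integer
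coefficients, and it is divisible by $(q-1)^{r(M)}$.
\end{lem}

\begin{proof}
Polynomiality follows from \eqref{fixed} and \eqref{pieces} by induction on
$r(M)$.

A torus acting on a variety has only finitely many different stabilizers. So there
is an integer $C\geq1$ which is divisible by the number of components of the
stabilizer of every $y\in Y$. If $y\in Y^M_\circ(\FF_q)$, the order of its
stabilizer in $T(\FF_q)$ divides $C(q-1)^{\dim S_M}$. Since
$\dim T-\dim S_M=r(M)$, counting by orbits shows that the integer $C\,b_M(q)$ is
divisible by $(q-1)^{r(M)}$ for every power $q$ of $p$.

Suppose that $b_M=(q-1)^jb'$ with $j<r(M)$ and $b'(1)\neq0$. Then $q-1$ divides the
non-zero integer $C\,b'(1)$ for infinitely many $q$, which is impossible.
\end{proof}

\subsection{Proof of Theorem \ref{main}(2)}
By \eqref{pieces} we have $m_G(\ul;q)=\sum_Mb_M(q)$. There are three kinds of terms.

If $r(M)<d$, there is no reduction to $M$. Then $Y^M$ is empty by \eqref{fixed},
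and $b_M=0$.

If $r(M)>d$, then $b_M$ is divisible by $(q-1)^{d+1}$, by Lemma \ref{divisible}.

If $r(M)=d$, then $Y^M=Y^M_\circ$ by the first case. So $b_M$ is given by
\eqref{fixed}.

Therefore
$$m_G(\ul;q)\equiv\sum_{(M,\um)\ {\rm minimal}}m_M(\um;q)\pmod{(q-1)^{d+1}}.$$
Each $\um$ in this sum is stable. Theorems \ref{macdonald} and \ref{stable}(1),
applied to $M$, give
$$m_M(\um;q)\equiv|W_{M,\nu}|\,e\bigl(U_M(\um)\bigr)(q-1)^d\pmod{(q-1)^{d+1}}.$$
This is the required formula.

\subsection{Proof of Theorem \ref{main}(3)}
Multiplication by $N$ preserves the minimal reductions and their quotients, and it
replaces $\D$ by $\D^N$. Since $k_M$ divides $k_G$, it remains to apply the
following lemma to each minimal reduction.

\begin{lem}
Let $\um$ be a stable datum for $M$. Put $X=X_M(\um)$ and $H=H_M$.
\begin{enumerate}
\item If $k_M$ divides $N$, then $U_M(N\um)=X\git H$.
\item One has $e(X\git H)\geq\dim(X\git H)+1$.
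\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $s\in H$ fix a semistable point $x$. It has finite order, so it is
semisimple. The coordinates of $x$ are parabolic subgroups containing $s$. Each of
them contains a maximal torus through $s$, and hence contains the center of
$Z_H(s)^\circ$. Thus this center fixes $x$, and so it is finite.

In other words, $Z_H(s)^\circ$ is semisimple. Then, in each simple factor of the
adjoint group $H$, the element $s$ is conjugate to the exponential of a vertex of
the fundamental alcove. Its order in that factor is $1$ or a coefficient of the
highest root. Hence $s^{k_M}=1$, and $s$ acts trivially on $\D_x^N$.

(2) The spaces $X$ and $BH$ have no odd rational cohomology, so neither does
$H^*_H(X,\QQ)$. By Theorem \ref{kirwan} the same holds for $X\git H$. Thus
$e(X\git H)$ is the sum of the Betti numbers. The powers of an ample class show
that the Betti numbers in degrees $0,2,\dots,2\dim(X\git H)$ are all positive.
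\end{proof}

Theorem \ref{main} is proved. Corollary \ref{hall} is its third part for $G=GL_n$
and $N=1$, because both $W_{M,\nu}$ and the quotient are products over the
blocks.\qed

\end{document}
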